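\documentclass{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\def\In{\subseteq}
\def\IN{\mathbb N}
\def\IE{\mathbb E}
\def\ring{\mathcal R}
\def\algebra{\mathcal A}
\def\delm{\delta_{\mathcal M}}
\def\rmd{{\:\rm d}}
\def\RN{{\rm RN}}
\def\LRN{{\rm LRN}}
\def\EC{{\rm EC}}
\def\SP{{\rm SP}}
\def\LPO{{\rm LPO}}
\def\FIN{{\rm FIN}}
\def\RSF{{\rm RSF}}
\def\rs{{\upharpoonright}}
\def\eps{\varepsilon}
\newcommand{\qq}{\phantom{.}\hfill$\Box$\medskip}
\newcommand{\pproof}{\noindent{\bf Proof:} }

\title{\bf The degree of the Radon-Nikodym operator\\ on every computable measurable space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoyrup, Rojas and Weihrauch proved that the Radon-Nikodym operator $\RN$ of a computable measurable space is W-reducible to the operator $\EC$, which turns enumerations into characteristic functions, and that the converse reduction holds on one particular space. We determine the degree of $\RN$ for every computable measurable space and for every computable reference measure. It is always parallelizable, and it is the degree of a variant of $\EC$ weighted by the atoms of a single measure. We prove that $\RN$ is equivalent to $\EC$ if and only if some computable measure gives positive mass to the non-isolated points of its support. Moreover, $\RN$ is computable exactly on the effectively discrete spaces and continuous exactly on the discrete ones. Without the hypothesis of absolute continuity, the optimal upper bound is two consecutive applications of $\EC$, and we determine the degree on every space up to an oracle.
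\end{abstract}

\section{Introduction}\label{seca}

The Radon-Nikodym theorem, together with the Lebesgue decomposition, describes one measure in terms of another. We are concerned with the following standard form \cite[Section~5.5]{Dud02}.

\begin{theorem}[Lebesgue-Radon-Nikodym]\label{t0}
Let $\lambda$ be a $\sigma$-finite and $\mu$ a finite measure on $(\Omega,\algebra)$. There are a unique $h\in L^1(\lambda)$ and a unique measure $\mu_{\rm sing}$, singular with respect to $\lambda$, such that
\[\mu=h\lambda+\mu_{\rm sing}\,.\]
Furthermore, $\mu_{\rm sing}=0$ if and only if $\mu\ll\lambda$.
\end{theorem}

Here $h\lambda$ is the measure $A\mapsto\int_Ah\rmd\lambda$. We call $\lambda$ the {\em reference measure}. Let $\LRN$ be the operator $(\lambda,\mu)\mapsto h$, let $\RN$ be its restriction to the pairs with $\mu\ll\lambda$, for which $h={\rm d}\mu/{\rm d}\lambda$, and let $\RN_\lambda$ be the operator $\RN$ with $\lambda$ fixed.

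Hoyrup, Rojas and Weihrauch \cite{HRW11,HRW12} studied these derivatives in the representation approach to computable analysis. They proved $\RN\leq_W\EC$ for every computable measurable space, and $\EC\leq_{sW}\RN_\lambda$ for Lebesgue measure on $[0;1)$ with the ring of dyadic intervals. They concluded that $\RN\equiv_W\EC$ on ``sufficiently rich'' spaces, without saying which spaces these are. Ackerman, Freer and Roy \cite{AFR17} later found the same degree for continuous disintegration, and Yu \cite{Yu90} had shown that in reverse mathematics the Radon-Nikodym theorem is equivalent to arithmetical comprehension.

In this article we ask for the degree of $\RN$ on an arbitrary computable measurable space, with no assumption of completeness, compactness or decidability. We also ask what it costs to drop the hypothesis $\mu\ll\lambda$. To our knowledge neither question has been answered before.

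Section~\ref{secb} recalls the reducibilities. Section~\ref{secc} recalls the spaces and representations of \cite{HRW12} and contains two preparatory lemmas.

In Sections~\ref{secd} and~\ref{sece} we prove matching upper and lower bounds. We introduce an operator $\SP$, which involves one measure and no derivative, and show that on every space
\[\RN\equiv_W\widehat\RN\equiv_W\SP\,,\]
where $\widehat\RN$ solves countably many instances of $\RN$ at once. The same holds for every fixed computable reference measure (Theorem~\ref{tmain}). On a countable space, $\RN$ is equivalent to computing the number $\sum_x\nu\{x\}^3$ from a measure~$\nu$.

In Section~\ref{secf} we characterize the cases in which the bound $\EC$ is attained. For computable $\lambda$ we have $\RN_\lambda\equiv_{sW}\EC$, unless $\lambda$ is concentrated on the isolated points of its support, in which case $\RN_\lambda$ is continuous (Theorem~\ref{tmeas}). For a space, Theorem~\ref{tspace} gives the following.
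\begin{itemize}
\item $\RN\equiv_W\EC$ if and only if some computable measure is not concentrated on the isolated points of its support. Otherwise $\RN$ does not even compute $\LPO$.
\item $\RN$ is continuous if and only if the space is discrete. On all other spaces it is equivalent to $\EC$ relative to an oracle.
\item $\RN$ is computable if and only if the space is effectively discrete.
\end{itemize}
The natural guess that $\RN$ is always either computable or equivalent to $\EC$ is false: every r.e.\ Turing degree occurs.

In Section~\ref{secg} we show that $\LRN$ is always reducible to two consecutive applications of $\EC$, and that this is optimal already for Lebesgue measure. Up to an oracle, we compute the degree of $\LRN$ on every space by counting its non-isolated points. Section~\ref{sech} contains further comparisons and an open problem.

\section{Representations and Reducibility}\label{secb}

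We refer to \cite{Wei00,BG11,BGP21} for the material of this section. Objects are given by infinite sequences, their {\em names}. A {\em realizer} of an operator maps each name of an instance to a name of a solution. The operator is {\em computable} or {\em continuous} if it has such a realizer. Being continuous is the same as being computable relative to some oracle.

We write $f\leq_Wg$ if there are computable $H,K$ such that $p\mapsto K(p,G(H(p)))$ realizes $f$ whenever $G$ realizes $g$. We write $f\leq_{sW}g$ if $K$ does not need its first argument, and $f\leq_W^*g$ if $H$ and $K$ may use an oracle. The product $f\times g$ solves one instance of each operator, and $f^k$ is the $k$-fold product. The {\em parallelization} $\widehat f$ solves a sequence of instances of $f$.

Let $\IN_\infty:=\IN\cup\{\infty\}$, where $t\in\IN$ is named by $0^t111\ldots$ and $\infty$ by $000\ldots$. We use four operators.
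\begin{itemize}
\item $\LPO(t)=1$ if $t<\infty$, and $\LPO(\infty)=0$. This operator is not continuous.
\item $\EC$ takes a sequence $(n_j)_j$ of natural numbers in which no non-zero value is repeated, and returns the characteristic function of $\{n\mid(\exists j)\,n_j=n+1\}$.
\item $\FIN(p)=1$ if $p\in2^\IN$ contains finitely many ones, and $\FIN(p)=0$ otherwise.
\item $\EC_2:=\widehat\FIN$. It is equivalent to two consecutive applications of $\EC$.
\end{itemize}
It is known that $\EC\equiv_{sW}\widehat\LPO$, and that $f\leq_W\EC$ implies $f\leq_{sW}\EC$. One application of $\EC$ decides countably many $\Sigma^0_1$ properties of the input. Hence it computes countably many real numbers, each of which can be approximated from below or from above. One application of $\EC_2$ decides countably many $\Sigma^0_2$ properties. Finally $\FIN\not\leq_W^*\EC$, because $\FIN^{-1}(1)$ is not a $G_\delta$ set.

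\section{Computable Measurable Spaces}\label{secc}

The following definitions are those of \cite{HRW12}.

\begin{definition}
A {\em computable measurable space} $(\Omega,\algebra,\ring,\alpha)$ consists of a countable ring $\ring$ of sets covering $\Omega$, the $\sigma$-algebra $\algebra$ generated by $\ring$, and a numbering $\alpha:\IN\to\ring$ for which union, intersection and difference are computable.
\end{definition}

We fix such a space, with $\Omega\neq\emptyset$. Let $\mathcal M$ be the set of measures that are finite on $\ring$. A $\delm$-name of $\lambda\in\mathcal M$ lists all true statements $u<\lambda(\alpha(j))<u'$ with rational $u,u'$, and $\lambda$ is {\em computable} if it has a computable $\delm$-name. Whenever we speak of a given or computable {\em finite} measure, its name also lists all rational bounds for the total mass.

Let $\RSF$ be the set of rational linear combinations of the functions $\chi_E$, $E\in\ring$. A $\delta_\lambda$-name of $f\in L^1(\lambda)$ is a sequence $(s_i)_i$ in $\RSF$ with $\|s_i-f\|_\lambda\leq2^{-i}$, where $\|\cdot\|_\lambda$ is the $L^1$-norm. The operators $\RN$ and $\LRN$ receive a $\delm$-name of $\lambda$ and a name of a finite measure $\mu$, and they return a $\delta_\lambda$-name of $h$.

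We identify $x\in\Omega$ with the sequence $(\chi_{\alpha(j)}(x))_j$. Points with the same sequence belong to the same measurable sets, so nothing is lost. Thus $\Omega\In2^\IN$, and the subspace topology is the one generated by $\ring$. For a binary word $\sigma$, the set $[\sigma]$ of all $x\in\Omega$ extending $\sigma$ is a {\em cell of level} $|\sigma|$. The prefix of length $t$ of $x$ is denoted by $x\rs t$. Every cell is a ring element or the complement of one, and every ring element is a finite union of cells. Therefore giving a finite measure $\nu$ amounts to giving the numbers $\nu[\sigma]$.

An {\em atom} of $\nu$ is a point $x$ with $\nu\{x\}>0$, and $\nu$ is {\em purely atomic} if it is concentrated on its atoms. We write $\Delta_x$ for the Dirac measure at $x$.

Let a finite measure $\nu$ be given. The functions $\chi_{[\sigma]}$ are computable in $L^1(\nu)$. So are linear operations, absolute value, integration, and products in which one factor has a known bound. We write $\|\cdot\|_2$ for the norm of $L^2(\nu)$, and $\IE_Nf$ for the function that replaces $f$ by its $\nu$-average on each cell of level $N$. By L\'evy's theorem \cite[Section~10.5]{Dud02}, $\IE_Nf\to f$ in $L^1(\nu)$, and also in $L^2(\nu)$ if $f$ is bounded.

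An expression with denominator $\nu[\sigma]=0$ is read as $0$. We cannot decide whether $\nu[\sigma]=0$, but for each $\eta>0$ we can verify one of $\nu[\sigma]>0$ and $\nu[\sigma]<\eta$. Hence such a quotient is computable whenever it is bounded by a known multiple of $\nu[\sigma]$. We use this without further comment. For example, $\IE_Nf$ and $\|\IE_Nf\|_2$ can be computed from $\nu$, a bound for $|f|$, and the numbers $\int_{[\sigma]}f\rmd\nu$.

The first lemma is taken from the proof of the upper bound in \cite{HRW12}. It allows us to assume that reference measures are given as finite measures.

\begin{lemma}\label{lfin}
From a $\delm$-name of $\lambda$ one can compute a finite measure $\lambda'$ with the same null sets and $\lambda'(\Omega)\leq1$, such that for every $\mu$ the solutions of $\LRN$ for $(\lambda,\mu)$ and $(\lambda',\mu)$ can be computed from each other.
\end{lemma}

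\pproof
Let $F_i:=\alpha(i)\setminus\bigcup_{j<i}\alpha(j)$. Compute integers $m_i>2^{i+1}\lambda(F_i)$, and put $w:=1/m_i$ on $F_i$ and $\lambda':=w\lambda$. Multiplication by $w$ is an isometry from $L^1(\lambda')$ onto $L^1(\lambda)$ which carries one solution to the other. Both it and its inverse map $\RSF$ computably into $\RSF$.
\qq

\begin{lemma}\label{ldist}
Let $\lambda,\mu$ be finite and $\mu=h\lambda+\mu_{\rm sing}$. For $s\in\RSF$ let $\|s\lambda-\mu\|$ be the total variation norm.
\begin{enumerate}
\item $\|s\lambda-\mu\|$ can be approximated from below, uniformly in $s,\lambda,\mu$.
\item $\mu_{\rm sing}(\Omega)=\inf_{s\in\RSF}\|s\lambda-\mu\|$.
\item A $\delta_\lambda$-name of $h$ can be computed from $\mu_{\rm sing}(\Omega)$ and the numbers $\|s\lambda-\mu\|$.
\end{enumerate}
\end{lemma}

\pproof
A finite signed measure $\kappa$ satisfies $\|\kappa\|=\sup_N\sum_{|\sigma|=N}|\kappa[\sigma]|$, which gives (1). Next,
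\[\|s\lambda-\mu\|=\|s-h\|_\lambda+\mu_{\rm sing}(\Omega)\,.\]
As $\RSF$ is dense in $L^1(\lambda)$, this gives (2). For (3), search for $s_i\in\RSF$ with $\|s_i\lambda-\mu\|<\mu_{\rm sing}(\Omega)+2^{-i}$.
\qq

\section{The upper bound}\label{secd}

We first quantify how much a measure still splits beyond a given level.

\begin{definition}\label{dsp}
For a finite measure $\nu$ let $v_\infty(\nu):=0$, and for $t\in\IN$ let
\[v_t(\nu):=\nu(\Omega)-\sum_{x\text{ atom}}\frac{\nu\{x\}^3}{\nu[x\rs t]^2}
=\sum_{|\sigma|=t}\nu[\sigma]\Bigl(1-\sum_{x\in[\sigma]}\frac{\nu\{x\}^3}{\nu[\sigma]^3}\Bigr).\]
The {\em splitting operator} $\SP$ maps a finite measure $\nu$ and a sequence $(t_n)_n$ in $\IN_\infty$ to the sequence of real numbers $(v_{t_n}(\nu))_n$. Its restriction to the measures $\nu\ll\lambda$ is denoted by $\SP_\lambda$.
\end{definition}

For a probability measure, $v_t(\nu)$ is the probability that three independent samples from a $\nu$-random cell of level $t$ are not all equal. By monotone convergence,
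\begin{equation}\label{flim}
v_t(\nu)\ \searrow\ \nu(\Omega)-\sum_x\nu\{x\}\qquad(t\in\IN,\ t\to\infty).
\end{equation}
One may view $\SP$ as a weighted form of $\EC$. If $n$ is enumerated at time $t$, then $\EC$ answers $1$, whereas $\SP$ answers $v_t(\nu)$. If $n$ is never enumerated, both answer $0$.

\begin{lemma}\label{lvar}
If $f:\Omega\to[0;1]$ is measurable and $t\in\IN$, then $\|f-\IE_tf\|_2^2\leq v_t(\nu)$.
\end{lemma}

\pproof
Let $P$ be $\nu$ conditioned on a cell of level $t$ and positive measure. The $P$-variance of $f$ is
\[\tfrac12\iint(f(x)-f(y))^2\rmd P(x)\rmd P(y)\leq1-\sum_xP\{x\}^2\leq1-\sum_xP\{x\}^3.\]
Multiply by the measure of the cell and sum over the cells.
\qq

\begin{theorem}\label{tup}
From a finite measure $\nu_0$ and a sequence $(\lambda_i,\mu_i)_i$ of instances of $\RN$ one can compute an instance $(\nu,(t_n)_n)$ of $\SP$ with
\[\nu_0\leq\nu\ll\nu_0+\textstyle\sum_i\lambda_i\,,\]
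such that all derivatives ${\rm d}\mu_i/{\rm d}\lambda_i$ can be computed from the input and $\SP(\nu,(t_n)_n)$.
\end{theorem}

\pproof
By Lemma~\ref{lfin} let the $\lambda_i$ be finite. Compute rationals $q_i>0$ with $q_i(\lambda_i+\mu_i)(\Omega)\leq2^{-i}$, and put $\nu:=\nu_0+\sum_iq_i(\lambda_i+\mu_i)$.

Let $f$ be the density with respect to $\nu$ of one of the measures $q_i\lambda_i$, $q_i\mu_i$. Then $0\leq f\leq1$. The numbers $a_j:=\|\IE_jf\|_2^2$ are computable from the input and increase to $\|f\|_2^2$. For $N,k\in\IN$ we define $t=t(f,N,k)\in\IN_\infty$ as follows. For $j=N,N+1,\ldots$ verify one of the inequalities
\[a_{j+1}-a_N>2^{-k-1},\qquad a_{j+1}-a_N<2^{-k}.\]
Let $t$ be the first $j$ for which the left one is the one verified, and let $t:=\infty$ if there is no such $j$. A name of $t$ can be computed. We claim that
\begin{equation}\label{fup}
\|f-\IE_Nf\|_2^2\leq2^{-k}+v_t(\nu)\,.
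\end{equation}
If $t=\infty$, the left side equals $\lim_j(a_j-a_N)\leq2^{-k}$. If $t<\infty$, it equals $(a_t-a_N)+\|f-\IE_tf\|_2^2$. Here $a_t-a_N<2^{-k}$ by the minimality of $t$, and Lemma~\ref{lvar} bounds the second term.

Let $(t_n)_n$ list all the $t(f,N,k)$. For fixed $f$ and $k$, the left inequality is false for all $j\geq N$ once $N$ is large. Then $t=\infty$ and $v_t(\nu)=0$. So from $\SP(\nu,(t_n)_n)$ we can find some $N$ with $v_{t(f,N,k)}(\nu)<2^{-k}$. By (\ref{fup}) and $\|\cdot\|_\nu\leq\nu(\Omega)^{1/2}\|\cdot\|_2$, we obtain a $\delta_\nu$-name of each $f$. Now we can compute
\[\|s\lambda_i-\mu_i\|=\Bigl\|s\,\frac{{\rm d}\lambda_i}{{\rm d}\nu}-\frac{{\rm d}\mu_i}{{\rm d}\nu}\Bigr\|_\nu\qquad(s\in\RSF),\]
and Lemma~\ref{ldist}(3) yields ${\rm d}\mu_i/{\rm d}\lambda_i$.
\qq

\section{The lower bound}\label{sece}

We have to pack countably many questions into one density, although the space need not have room to keep them apart. We therefore superpose them in such a way that they cannot cancel.

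Let $\nu$ be a finite measure, and let a sign $\eps_\sigma\in\{-1,1\}$ be given for every word $\sigma$. Define
\[H_\sigma:=\nu[\sigma0]\,\chi_{[\sigma1]}-\nu[\sigma1]\,\chi_{[\sigma0]},\qquad
g_t:=\sum_{|\sigma|\geq t}\frac{\eps_\sigma H_\sigma}{\nu[\sigma\rs t]}\quad(t\in\IN),\qquad g_\infty:=0\,.\]
For a probability measure and positive signs, $(1+g_0)/2$ is the mid-distribution function of $\nu$ for the lexicographic order. In that case part (3) below is the classical formula for its variance, see \cite{Par04}.

\begin{lemma}\label{lhaar}\hfill
\begin{enumerate}
\item At every point, the absolute values of the terms of $g_t$ have sum at most $1$.
\item The $H_\sigma$ are orthogonal in $L^2(\nu)$ to each other and to the constants, and $\IE_Ng_t$ is the sum of the terms with $|\sigma|<N$.
\item $\|g_t\|_2^2=v_t(\nu)/3$.
\end{enumerate}
\end{lemma}

\pproof
At $x$ only the words $x\rs j$ contribute, and $|H_{x\rs j}(x)|$ is the measure of $[x\rs j]\setminus[x\rs(j+1)]$. For $j\geq t$ these are disjoint subsets of $[x\rs t]$, which proves (1). Part (2) holds because $H_\sigma$ vanishes outside $[\sigma]$, has integral $0$, and is constant on the cells of level $|\sigma|+1$. For (3), note that
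\[3\|H_\sigma\|_2^2=3\,\nu[\sigma0]\,\nu[\sigma1]\,\nu[\sigma]=\nu[\sigma]^3-\nu[\sigma0]^3-\nu[\sigma1]^3.\]
The sum of these numbers over all extensions $\sigma$ of a word $\tau$ telescopes to $\nu[\tau]^3-\sum_{x\in[\tau]}\nu\{x\}^3$. Divide by $\nu[\tau]^2$ and sum over $|\tau|=t$.
\qq

\begin{theorem}\label{tlow}
From finite measures $\lambda,\nu$ with $\lambda\leq\nu\ll\lambda$ and a sequence $(t_n)_n$ in $\IN_\infty$ one can compute a finite measure $\mu\leq3\nu$ such that $\SP(\nu,(t_n)_n)$ can be computed from the input and any $\delta_\lambda$-name of ${\rm d}\mu/{\rm d}\lambda$.
\end{theorem}

\pproof
First we choose the signs. Let
\[d_\sigma:=\int H_\sigma\rmd\lambda=\nu[\sigma0]\lambda[\sigma1]-\nu[\sigma1]\lambda[\sigma0]\,.\]
Since $\lambda\leq\nu$, we have $|d_\sigma|\leq\nu[\sigma]^2$, so $d_\sigma/\nu[\sigma]$ is computable. Hence we can compute signs with
\begin{equation}\label{fsign}
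\eps_\sigma d_\sigma/\nu[\sigma]\leq4^{-|\sigma|}.
\end{equation}
With these signs put
\[g:=\sum_n2^{-n-1}g_{t_n}=\sum_{\nu[\sigma]>0}\eps_\sigma c_\sigma H_\sigma\,,\qquad\text{where}\quad
c_\sigma:=\sum_{n:\,t_n\leq|\sigma|}\frac{2^{-n-1}}{\nu[\sigma\rs t_n]}\,.\]
Then $0\leq c_\sigma\leq1/\nu[\sigma]$, and at every point the terms of the series have absolute sum at most $1$. Let $\mu:=(2+g)\nu$. Only words shorter than $\tau$ contribute to $\int_{[\tau]}g_{t_n}\rmd\nu$, the condition $t_n<|\tau|$ is decidable, and the integral is at most $\nu[\tau]$ in absolute value. So these integrals, the numbers $\|\IE_Ng_{t_n}\|_2$ and the measure $\mu$ can all be computed from the input.

Now let a name of $h={\rm d}\mu/{\rm d}\lambda$ and $k\in\IN$ be given. The name provides a step function $s$ with $\|s-h\|_\lambda\leq2^{-k}$. Passing to its positive part, we may assume $s\geq0$. Compute a bound $M\geq s$, and a level $N$ such that $2^{1-N}M\leq2^{-k}$ and $s$ is constant on the cells of level $N$. Let
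\[r:=\sum_{|\sigma|\geq N}\eps_\sigma c_\sigma H_\sigma\,.\]
Then $|r|\leq1$, and by orthogonality
\[\|r\|_2^2=\int r\,(2+g)\rmd\nu=\int rh\rmd\lambda\leq\int rs\rmd\lambda+2^{-k}.\]
Write $s_\sigma\in[0;M]$ for the value of $s$ on $[\sigma]$. By dominated convergence and (\ref{fsign}),
\[\int rs\rmd\lambda=\sum_{|\sigma|\geq N}s_\sigma\,c_\sigma\,\eps_\sigma d_\sigma
\leq M\sum_{|\sigma|\geq N}4^{-|\sigma|}=2^{1-N}M\leq2^{-k}.\]
Thus $\|r\|_2^2\leq2^{1-k}$. The coefficient of $\eps_\sigma H_\sigma$ in $g_{t_n}$ lies between $0$ and $2^{n+1}c_\sigma$. By Lemma~\ref{lhaar},
\[0\leq\tfrac13v_{t_n}(\nu)-\|\IE_Ng_{t_n}\|_2^2=\|g_{t_n}-\IE_Ng_{t_n}\|_2^2\leq4^{n+1}\,2^{1-k}.\]
As $k$ was arbitrary, we can compute every $v_{t_n}(\nu)$.
\qq

\begin{theorem}\label{tmain}
On every computable measurable space,
\begin{enumerate}
\item $\RN\equiv_W\widehat\RN\equiv_W\SP$,
\item $\RN_\lambda\equiv_W\widehat{\RN_\lambda}\equiv_W\SP_\lambda$ for every computable $\lambda\in\mathcal M$.
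\end{enumerate}
\end{theorem}

\pproof
(1) Theorem~\ref{tup} with $\nu_0=0$ gives $\widehat\RN\leq_W\SP$. Theorem~\ref{tlow} with $\lambda=\nu$ gives $\SP\leq_W\RN$. The reduction $\RN\leq_W\widehat\RN$ is trivial.

(2) By Lemma~\ref{lfin} let $\lambda$ be a computable finite measure. Consider a sequence of instances $(\lambda_i,\mu_i)$ of $\RN$ with all $\lambda_i\ll\lambda$. Theorem~\ref{tup} with $\nu_0=\lambda$ reduces it to one instance of $\SP$ with $\lambda\leq\nu\ll\lambda$. In particular $\widehat{\RN_\lambda}\leq_W\SP_\lambda$. By Theorem~\ref{tlow}, the sequence is then solved by one application of $\RN_\lambda$.

Given any instance $(\nu,(t_n)_n)$ of $\SP_\lambda$, Theorem~\ref{tlow} with reference measure $\nu$ reduces it to an instance $(\nu,\mu)$ of $\RN$. Since $\nu\ll\lambda$, the preceding paragraph solves this instance with one application of $\RN_\lambda$. So $\SP_\lambda\leq_W\RN_\lambda$.
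\qq

For purely atomic measures the sequence $(t_n)_n$ can be dispensed with. Let $T(\nu):=\sum_x\nu\{x\}^3$ for finite $\nu$.

\begin{corollary}\label{catom}
If all finite measures on the space are purely atomic, for instance if $\Omega$ is countable, then $\RN\equiv_WT$. If $\lambda$ is computable and purely atomic, then $\RN_\lambda$ is equivalent to the restriction of $T$ to the measures $\nu\ll\lambda$.
\end{corollary}

\pproof
We have $T(\nu)=\nu(\Omega)^2(\nu(\Omega)-v_0(\nu))$. Conversely, let $\nu$ be purely atomic and let $T(\nu)$ be given. The finitely many numbers $\sum_{x\in[\sigma]}\nu\{x\}^3$ with $|\sigma|=t$ can be approximated from above and have sum $T(\nu)$. So they are computable, and so is $v_t(\nu)$ for each $t\in\IN$. By (\ref{flim}) we can find $N$ with $v_N(\nu)<2^{-k}$. For $t\in\IN_\infty$ we can decide whether $t<N$, and if not, then $0\leq v_t(\nu)<2^{-k}$. Thus we can compute $\SP$ at $\nu$, and Theorem~\ref{tmain} applies.
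\qq

\section{The spaces on which EC is attained}\label{secf}

\begin{definition}
A measure $\lambda\in\mathcal M$ is {\em $\ring$-atomic} if $\lambda$-almost every point $x$ lies in a cell $C$ with $\lambda(C\setminus\{x\})=0$. Equivalently, almost every point is isolated in the support of $\lambda$.

The space is {\em effectively discrete} if there is an r.e.\ set $J$ of words such that the cells $[\sigma]$, $\sigma\in J$, cover $\Omega$ and have at most one point each.
\end{definition}

\begin{lemma}\label{lcover}
Let $J$ be a set of words. Suppose that the cells $[\sigma]$, $\sigma\in J$, cover $\lambda$-almost all of $\Omega$, and that each of them is $\lambda$-null outside at most one point. Then for $\mu\ll\lambda$ the derivative can be computed from $\lambda$, $\mu$ and an enumeration of $J$.
\end{lemma}

\pproof
Let $\lambda$ be finite. If $\sigma\in J$ and $\lambda[\sigma]>0$, the derivative equals $\mu[\sigma]/\lambda[\sigma]$ almost everywhere on $[\sigma]$. These cells cover $\mu$-almost all of $\Omega$. Search for finitely many pairwise incomparable such words with $\sum\mu[\sigma]>\mu(\Omega)-2^{-k}$. Then $\sum(\mu[\sigma]/\lambda[\sigma])\chi_{[\sigma]}$ is within $2^{-k}$ of the derivative.
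\qq

\begin{theorem}\label{tmeas}
Let $\lambda\in\mathcal M$ be computable.
\begin{enumerate}
\item If $\lambda$ is not $\ring$-atomic, then $\RN_\lambda\equiv_{sW}\EC$.
\item If $\lambda$ is $\ring$-atomic, then the restriction of $\RN$ to the pairs $(\lambda_1,\mu)$ with $\lambda_1\ll\lambda$ is computable relative to the halting problem. In particular, $\RN_\lambda$ is continuous.
\end{enumerate}
\end{theorem}

\pproof
By Lemma~\ref{lfin} let $\lambda$ be a computable finite measure.

(2) Let $J$ be the set of words that do not have two incomparable extensions of positive $\lambda$-measure. Its complement is r.e., and $J$ satisfies the hypothesis of Lemma~\ref{lcover} for every $\lambda_1\ll\lambda$.

(1) The upper bound is that of \cite{HRW12}; it also follows from Lemma~\ref{ldist}. For the lower bound let $(n_j)_j$ be an instance of $\EC$. Put $b_j:=2^{-n_j}$ if $n_j\neq0$, and $b_j:=0$ otherwise, so that $\sum_jb_j\leq1$. We compute a measure $\mu\ll\lambda$ whose derivative $h$ alone allows us to compute
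\begin{itemize}
\item[(a)] each real number $b_j$, and
\item[(b)] for each rational $\eta>0$, an index $j_0$ with $b_j<\eta$ for all $j\geq j_0$.
\end{itemize}
This suffices. Indeed, $n$ is enumerated if and only if some $b_j$ equals $2^{-n-1}$. By (b) only finitely many $j$ have to be inspected. By (a) each of them can be decided, since $2^{-n-1}$ is isolated among the possible values.

{\em Case 1: $\lambda$ is not purely atomic.} Form the functions $g_t$ for $\nu=\lambda$ with all signs positive. By (\ref{flim}) and Lemma~\ref{lhaar} there is a rational $c>0$ with $\|g_t\|_2^2>c$ for all $t\in\IN$. Hence we can compute levels $l_0<l_1<\ldots$ such that $r_j:=\IE_{l_{j+1}}g_{l_j}$ satisfies $\|r_j\|_2^2>c$. The $r_j$ are bounded by $1$, computable in $L^1(\lambda)$, and pairwise orthogonal. Put
\[u:=\sum_jb_jr_j\,,\qquad h:=(1+u)/2\,,\qquad\mu:=h\lambda\,.\]
Then $0\leq h\leq1$. Only the $j$ with $l_j<|\tau|$ contribute to $\mu[\tau]$, so $\mu$ can be computed from $(n_j)_j$. From $h$ we compute $b_j=\|r_j\|_2^{-2}\int ur_j\rmd\lambda$, which is (a). We also compute
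\[\|u\|_2^2-\sum_{j<j_0}b_j^2\|r_j\|_2^2=\sum_{j\geq j_0}b_j^2\|r_j\|_2^2\geq c\sup_{j\geq j_0}b_j^2\,.\]
The left side tends to $0$ as $j_0\to\infty$, which gives (b).

{\em Case 2: $\lambda$ is purely atomic.} Then there is an atom $x$ such that $\lambda([x\rs m]\setminus\{x\})>0$ for all $m$. Atoms of computable measures are computable \cite{Kau91}: start from a prefix $\tau$ of $x$ with $\lambda[\tau]<2\lambda\{x\}$ and always follow the heavier subcell. The cells $[x\rs m]\setminus[x\rs(m+1)]$ are disjoint, and infinitely many have positive measure. So we can compute $m_0<m_1<\ldots$ such that
\[B_j:=[x\rs m_j]\setminus[x\rs(m_j+1)]\quad\text{satisfies}\quad0<\lambda(B_j)<2^{-j}.\]
Put
\[\mu:=\sum_jb_j\,\lambda(\,\cdot\mid B_j)+\Bigl(1-\sum_jb_j\Bigr)\Delta_x\ \ll\ \lambda\,.\]
If $m_j\geq|\tau|$, then $\lambda([\tau]\mid B_j)=\Delta_x[\tau]$. Thus $\mu[\tau]$ depends only on the $b_j$ with $m_j<|\tau|$, and $\mu$ can be computed from $(n_j)_j$. From $h$ we compute $b_j=\int_{B_j}h\rmd\lambda$, which is (a). The characteristic function of $B:=\bigcup_jB_j$ is computable in $L^1(\lambda)$. So we can also compute $\sum_jb_j=\int_Bh\rmd\lambda$, which gives (b).
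\qq

\begin{theorem}\label{tspace}
For every computable measurable space the following hold.
\begin{enumerate}
\item $\RN$ is computable if and only if the space is effectively discrete.
\item If $\Omega$ is discrete, then $\RN$ is continuous. Otherwise $\RN\equiv_W^*\EC$.
\item These statements are equivalent:
\begin{itemize}
\item[(i)] $\RN\equiv_{sW}\EC$;
\item[(ii)] $\RN\equiv_W\EC$;
\item[(iii)] $\LPO\leq_W\RN$;
\item[(iv)] some computable measure is not $\ring$-atomic.
\end{itemize}
\end{enumerate}
\end{theorem}

\pproof
(1) Effective discreteness is sufficient by Lemma~\ref{lcover}. Conversely, let a machine compute $\RN$. Call a statement about a measure {\em $\sigma$-safe} if it bounds the measure of some $\alpha(j)$ with $j<|\sigma|$ by rationals $u<\sigma(j)<u'$, or bounds the total mass by rationals $u<1<u'$. Such statements are true of every probability measure concentrated on $[\sigma]$.

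Let $J$ be the set of words $\sigma$ for which there are finite initial parts of the two input names, consisting of $\sigma$-safe statements, on which the machine writes the third step function $s_2$ of its output. This set is r.e. Running the machine on $(\Delta_x,\Delta_x)$ shows that every $x\in\Omega$ has a prefix in $J$.

Suppose that $\sigma\in J$ and that $[\sigma]$ contains two points $x\neq y$. Let $\lambda:=(\Delta_x+\Delta_y)/2$. The finite input witnessing $\sigma\in J$ extends to a name of $(\lambda,\Delta_x)$ and also to a name of $(\lambda,\Delta_y)$. So $s_2$ is within $1/4$ of both $2\chi_{\{x\}}$ and $2\chi_{\{y\}}$. This is impossible, since their distance in $L^1(\lambda)$ is $2$.

(2) If $\Omega$ is discrete, use Lemma~\ref{lcover} with the set of all cells having at most one point as an oracle. Otherwise there are points $y_j\neq x$ with $y_j\to x$. The measure $\Delta_x+\sum_j2^{-j}\Delta_{y_j}$ is not $\ring$-atomic. Apply Theorem~\ref{tmeas}(1) relative to a name of it, together with $\RN\leq_W\EC$.

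(3) Theorem~\ref{tmeas}(1) and $\RN\leq_W\EC$ give (iv)$\Rightarrow$(i), and (i)$\Rightarrow$(ii)$\Rightarrow$(iii) is clear. Assume (iii). The reduction maps each $t\in\IN_\infty$ to an instance $(\lambda_t,\mu_t)$. The instance for $\infty$ is computable, and the others form a computable sequence. With the notation of Lemma~\ref{lfin},
\[\lambda:=\lambda_\infty'+\sum_{t\in\IN}2^{-t}\lambda_t'\]
is a computable measure, and $\lambda_t\ll\lambda$ for all $t\in\IN_\infty$. If $\lambda$ were $\ring$-atomic, Theorem~\ref{tmeas}(2) would give a continuous realizer on all these instances. Then $\LPO$ would be continuous, which is false.
\qq

Two examples show that the cases left between ``computable'' and ``equivalent to $\EC$'' do occur.

\medskip\noindent{\bf Every r.e.\ degree occurs.}
Let $A\In\IN$ be r.e., let $\Omega:=(\IN\times\{0\})\cup(A\times\{1\})$, and let $\ring$ be the ring of finite subsets of $\Omega$. Put $G_n:=\Omega\cap(\{n\}\times\{0,1\})$. Put $G_{n,t}:=\{(n,1)\}$ if $n$ enters $A$ at stage $t$, and $G_{n,t}:=\emptyset$ otherwise. Number $\ring$ by the terms in these generators.

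Relative to $A$ the space is effectively discrete, so $\RN$ is computable relative to $A$. The measure $\nu$ that spreads mass $2^{-n}$ evenly over $G_n$ is a computable finite measure, since the measure of a term depends only on the stages occurring in it. The number
\[T(\nu)=\sum_n8^{-n}-\tfrac34\sum_{n\in A}8^{-n}\]
computes $A$. By Corollary~\ref{catom}, $\RN$ is W-equivalent to the constant function with value $\chi_A$.

\medskip\noindent{\bf The oracle in Theorem~\ref{tspace}(2) is needed.}
Let $z\in2^\IN$ be non-computable. Let $\Omega$ consist of the sequences that differ from $z$ in at most one place, and let $\ring$ be the canonically numbered ring of traces of clopen sets. Since $z$ is not isolated, $\RN\equiv_W^*\EC$. A non-zero computable measure on this countable space would have an atom, and hence a computable point. So there is no such measure, and $\LPO\not\leq_W\RN$.

\section{The Lebesgue decomposition}\label{secg}

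We now drop the hypothesis $\mu\ll\lambda$. From $\lambda$, $\mu$ and $h$ one can compute both $h\lambda$ and $\mu_{\rm sing}$, so $\LRN$ provides all the objects of Theorem~\ref{t0}.

\begin{theorem}\label{tleb}
On every computable measurable space, $\LRN\leq_W\EC_2$. On $[0;1)$ with the ring generated by the half-open dyadic intervals, $\EC_2\leq_{sW}\LRN$, even if the reference measure is fixed to be Lebesgue measure.
\end{theorem}

\pproof
Let $\lambda$ be finite. By Lemma~\ref{ldist}(1), for $s\in\RSF$ and rational $q$ the statements
\[\|s\lambda-\mu\|\leq q\qquad\text{and}\qquad(\exists s'\in\RSF)\ \|s'\lambda-\mu\|\leq q\]
are $\Sigma^0_2$ properties of the input. One application of $\EC_2$ decides them all. The answers give the numbers $\|s\lambda-\mu\|$ and their infimum, and Lemma~\ref{ldist} gives $h$.

For the lower bound let $\lambda$ be Lebesgue measure and let $p_0,p_1,\ldots\in2^\IN$ be given. Let $\mu_n$ be the distribution of $2^{-n-1}(1+\sum_j\xi_j2^{-j-1})$, where $\xi_j=0$ if $p_n(j)=1$, and the remaining $\xi_j$ are independent fair bits. This is a probability measure on $I_n:=[2^{-n-1};2^{-n})$, and it is computable from $p_n$. If $p_n$ has finitely many ones, $\mu_n$ is uniform on a finite union of intervals. Otherwise it is concentrated on a $\lambda$-null set. For $\mu:=\sum_n2^{-n}\mu_n$ we therefore have $\int_{I_n}h\rmd\lambda=2^{-n}\FIN(p_n)$.
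\qq

\begin{theorem}\label{tlebtop}
Let $k\in\IN_\infty$ be the number of non-isolated points of $\Omega$. Then
\[\LRN\equiv_W^*\begin{cases}
\LPO^m&\text{if $\Omega$ has $m<\infty$ points,}\\
\EC\times\FIN^k&\text{if $\Omega$ is infinite and $k<\infty$,}\\
\EC_2&\text{if $k=\infty$.}
\end{cases}\]
In particular, $\LRN\leq_W^*\EC$ if and only if $\Omega$ is discrete, and $\LRN\equiv_W^*\EC_2$ if and only if $k=\infty$.
\end{theorem}

\pproof
{\em Upper bounds.} Let $\lambda$ be finite. If $\Omega$ is finite, it suffices to decide for each point $y$ whether $\lambda\{y\}>0$. The case $k=\infty$ is covered by Theorem~\ref{tleb}.

In the remaining case $\Omega$ is countable. Let the oracle contain the non-isolated points $x_1,\ldots,x_k$ and a list of the isolated points with isolating cells. We have
\[\mu(\Omega)-\mu_{\rm sing}(\Omega)=\sum_{y\text{ isolated},\ \lambda\{y\}>0}\mu\{y\}\ +\sum_{i:\ \lambda\{x_i\}>0}\mu\{x_i\}\,.\]
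The first sum can be approximated from below, and each $\mu\{x_i\}$ from above. One application of $\EC$ computes these numbers and all the $\|s\lambda-\mu\|$. The statement $\lambda\{x_i\}>0$ means $(\exists j)(\forall N)\,\lambda[x_i\rs N]\geq2^{-j}$, so it is decided by one parallel application of $\FIN$. Lemma~\ref{ldist}(3) gives $h$.

{\em Lower bounds.} We choose disjoint countable sets $Z_1,Z_2\In\Omega$ such that each point of $Z_2$ is a limit of points outside $Z:=Z_1\cup Z_2$.
\begin{itemize}
\item If $k=0$, let $Z_1:=\Omega$ and $Z_2:=\emptyset$.
\item If $0<k<\infty$, let $Z_2:=\{x_1,\ldots,x_k\}$. Take a sequence of distinct isolated points converging to $x_1$, and let $Z_1$ consist of every second term.
\item If $k=\infty$, let $Z_1:=\emptyset$, and let $Z_2$ be an infinite discrete subspace of the set of non-isolated points. Every infinite metric space has such a subspace.
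\end{itemize}
List $Z$ without repetition as $z_0,z_1,\ldots$. We solve one instance of $\LPO$ for each point of $Z_1$ and one instance of $\FIN$ for each point of $Z_2$. In each of the three cases of the theorem, this is the required lower bound.

If $z_i\in Z_1$ carries the instance $t$, put $\lambda_i:=2^{-t}\Delta_{z_i}$, where $2^{-\infty}:=0$. If $z_i\in Z_2$, fix points $y_j\notin Z$ converging to $z_i$. If the instance $p$ has $c\in\IN_\infty$ ones, at positions $j_1<j_2<\ldots$, put
\[\lambda_i:=\sum_l2^{-l}\Delta_{y_{j_l}}+2^{-c}\Delta_{z_i}\,.\]
This is a probability measure. For $E\in\ring$ we have $\chi_E(y_j)=\chi_E(z_i)$ for all large $j$, so $\lambda_i(E)$ depends on only finitely many bits of $p$. Hence names of
\[\lambda:=\sum_i2^{-i}\lambda_i\qquad\text{and}\qquad\mu:=\sum_i3^{-i}\Delta_{z_i}\]
can be produced continuously from the instances. The answer $e_i$ to the $i$-th instance is $1$ if and only if $\lambda\{z_i\}>0$. Therefore $\int h\rmd\lambda=\sum_i3^{-i}e_i$, and all $e_i$ can be computed from this number.

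The first of the two final claims follows from $\FIN\not\leq_W^*\EC$. For the second, suppose that $\EC_2\leq_W\EC\times\FIN^k$ relative to an oracle $z$, with $k<\infty$. Some $z$-computable instance of $\EC_2$ has a solution computing the double jump $z''$. But every $z$-computable instance of $\EC\times\FIN^k$ has a $z'$-computable solution. This would give $z''\leq_Tz'$, a contradiction.
\qq

\section{Final remarks}\label{sech}

The lower bound in \cite{HRW12} uses only measures $\mu\leq\lambda$ with $\mu(\Omega)=\lambda(\Omega)/2$, and so does Case~1 of Theorem~\ref{tmeas}. That case extends their coding by oscillating step functions, with the functions $r_j$ in place of the jumps on disjoint dyadic intervals. For a computable finite $\lambda$, the restriction of $\RN_\lambda$ to the measures $\mu\leq\lambda$ is equivalent to $\EC$ exactly when $\lambda$ is not purely atomic. Indeed, in the purely atomic case it is computable from the single real number $T(\lambda)$, by Lemma~\ref{lvar} and the proof of Corollary~\ref{catom}. Thus the unbounded densities in Case~2 are necessary.

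The coding in Theorem~\ref{tmeas} is in the spirit of the First Main Theorem of Pour-El and Richards \cite{PR89} and of Brattka's uniform version \cite{Bra99}, see also \cite[Theorem~6.21]{BGP21}. Those results say that a suitably effective closed linear operator between computable Banach spaces is either computable or at least as hard as $\EC$. The operator $\RN$ is not linear in $\lambda$, and the examples of Section~\ref{secf} show that it does not obey this dichotomy. What remains true on every space is that it is parallelizable, so that there is a gap between $\LPO$ and $\EC$.

For $\RN$, Theorem~\ref{tmain} and the criteria for computability and for equivalence with $\EC$ involve no oracle. For $\LRN$ the optimal bound in Theorem~\ref{tleb} involves none either, but the classification in Theorem~\ref{tlebtop} does. We leave open which spaces satisfy $\LRN\equiv_W\EC_2$ without an oracle.

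\begin{thebibliography}{HRW12}

\bibitem[AFR17]{AFR17}
N.~L. Ackerman, C.~E. Freer, and D.~M. Roy.
On computability and disintegration.
{\em Mathematical Structures in Computer Science} 27, 2017. arXiv:1509.02992.

\bibitem[BG11]{BG11}
V.~Brattka and G.~Gherardi.
Weihrauch degrees, omniscience principles and weak computability.
{\em Journal of Symbolic Logic} 76:143--176, 2011.

\bibitem[BGP21]{BGP21}
V.~Brattka, G.~Gherardi, and A.~Pauly.
Weihrauch complexity in computable analysis.
In {\em Handbook of Computability and Complexity in Analysis}. Springer, 2021. arXiv:1707.03202.

\bibitem[Bra99]{Bra99}
V.~Brattka.
Computable invariance.
{\em Theoretical Computer Science} 210:3--20, 1999.

\bibitem[Dud02]{Dud02}
R.~M. Dudley.
{\em Real Analysis and Probability}.
Cambridge University Press, 2002.

\bibitem[HRW11]{HRW11}
M.~Hoyrup, C.~Rojas, and K.~Weihrauch.
Computability of the Radon-Nikodym derivative.
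In {\em Models of Computation in Context}, LNCS 6735, pages 132--141. Springer, 2011.

\bibitem[HRW12]{HRW12}
M.~Hoyrup, C.~Rojas, and K.~Weihrauch.
Computability of the Radon-Nikodym derivative.
{\em Computability} 1:3--13, 2012. arXiv:1112.2838.

\bibitem[Kau91]{Kau91}
S.~M. Kautz.
{\em Degrees of Random Sets}.
PhD thesis, Cornell University, 1991.

\bibitem[Par04]{Par04}
E.~Parzen.
Quantile probability and statistical data modeling.
{\em Statistical Science} 19:652--662, 2004.

\bibitem[PR89]{PR89}
M.~B. Pour-El and J.~I. Richards.
{\em Computability in Analysis and Physics}.
Springer, 1989.

\bibitem[Wei00]{Wei00}
K.~Weihrauch.
{\em Computable Analysis}.
Springer, 2000.

\bibitem[Yu90]{Yu90}
X.~Yu.
Radon-Nikodym theorem is equivalent to arithmetical comprehension.
In {\em Logic and Computation}, Contemporary Mathematics 106. American Mathematical Society, 1990.

\end{thebibliography}

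\end{document}
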